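\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\k{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\toba}{\mathfrak B}
\newcommand{\dm}{\mathbb D_m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\II}{\mathcal I}
\newcommand{\Lc}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\Hc}{\mathcal H}
\newcommand{\ydg}{{}^{\k G}_{\k G}\mathcal{YD}}
\newcommand{\yddm}{{}^{\k \dm}_{\k \dm}\mathcal{YD}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Pointed Hopf algebras over dihedral groups]
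{On pointed Hopf algebras over dihedral groups:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\dm$ be the dihedral group of order $2m$, where $m=4t\geq 12$.
We give a short proof of the classification, due to Fantino and
Garc\'ia, of the finite-dimensional Nichols algebras and pointed Hopf
algebras over $\dm$. One computation with braided commutators of degree
two replaces both the classification of Nichols algebras of diagonal
type and the criterion of type D.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the classification of finite-dimensional
pointed Hopf algebras with group of group-likes $\dm$, $m=4t\geq 12$,
over an algebraically closed field $\k$ of characteristic $0$. It was
obtained by Fantino and Garc\'ia \cite{FG}, after partial results in
\cite{AF}. They follow the lifting method of Andruskiewitsch and
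Schneider \cite{AS1,AS3}, in which one has to
\begin{enumerate}
\item[$(a)$] find the Yetter--Drinfeld modules $M$ whose Nichols algebra
$\toba(M)$ has finite dimension;
\item[$(b)$] find the \emph{liftings} of each such $\toba(M)$, that is,
the Hopf algebras $H$ with $\gr H\simeq\toba(M)\#\k\dm$;
\item[$(c)$] show that every finite-dimensional pointed Hopf algebra over
$\dm$ is one of these liftings.
\end{enumerate}
Their results are the two theorems below. The notation is explained in
Definitions \ref{def:families} and \ref{def:AB}.

\begin{mainthm}\label{thm:A}
For $M\in\yddm$, the algebra $\toba(M)$ is finite-dimensional if and only
if $M$ is isomorphic to some $M_I$ with $I\in\II$, $M_L$ with $L\in\Lc$,
or $M_{I,L}$ with $(I,L)\in\K$. In these cases $\toba(M)=\bigwedge M$.
\end{mainthm}

\begin{mainthm}\label{thm:B}
Up to isomorphism, the finite-dimensional pointed Hopf algebras over
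$\dm$ are exactly the following:
\begin{enumerate}
\item[$(a)$] $\toba(M_I)\#\k\dm$, where $I=\{(i,k)\}\in\II$ and $k\neq m/2$;
\item[$(b)$] $\toba(M_L)\#\k\dm$, where $L\in\Lc$;
\item[$(c)$] $A_I(\lambda,\gamma)$, where $I\in\II$ and either $|I|>1$, or
$I=\{(i,m/2)\}$ and $\gamma=0$;
\item[$(d)$] $B_{I,L}(\lambda,\gamma,\theta,\mu)$, where $(I,L)\in\K$.
\end{enumerate}
For all values of the parameters, each of them is a lifting of the
corresponding Nichols algebra in Theorem \ref{thm:A}.
\end{mainthm}

The proof in \cite{FG} depends on two deep results. Modules supported on
reflections are discarded by the criterion of type D \cite{AFGV}, which
rests on the theory of the Weyl groupoid \cite{AHS,HS}. Sums of modules
supported on rotations are handled by Heckenberger's classification of
arithmetic root systems \cite{H}. Later work on these algebras, such as
\cite{GM,GV,CM}, takes the classification from \cite{FG}, and we know of
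no proof that avoids those results.

The proof given here uses no root systems, Weyl groupoids or Lyndon
words. Its starting point is the inequality
\[
\dim\toba\bigl((\id-c^2)(V\ot W)\bigr)\leq\dim\toba(V\oplus W).
\]
This is a degree-two instance of the subquotient constructions in
\cite[Thm.~3.19]{GH} and \cite[\S3.3]{AAH}, and we prove it directly. Over
a dihedral group it forces $c^4=\id$ on $V\ot W$ whenever
$\toba(V\oplus W)$ is finite-dimensional. This identity excludes the
reflections, and together with the rational root theorem it shows that the
braiding is $-\mathrm{flip}$. These deductions, which settle step $(a)$,
are the contribution of the paper.

In steps $(b)$ and $(c)$ we follow the plan of \cite{AS1,AS2,FG}, but treat
all the families at once. As in \cite{GM}, the parameters are collected in
an invariant bilinear form. The liftings are then shown to have the right
dimension by adapting Chevalley's action of a Clifford algebra on an
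exterior algebra \cite{C}.

Section \ref{sec:prelim} lists the standard facts that we assume and
proves the criterion $c^4=\id$. Theorem \ref{thm:A} is proved in Section
\ref{sec:nichols}, and Theorem \ref{thm:B} in Section \ref{sec:liftings}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Let $G$ be a finite group. An object of $\ydg$ is a $G$-module
$M=\bigoplus_{g\in G}M_g$ with $f\cdot M_g=M_{fgf^{-1}}$ for $f,g\in G$.
We put $\supp M=\{g: M_g\neq0\}$. The category $\ydg$ is semisimple, and
its braiding is $c(v\ot w)=g\cdot w\ot v$ for $v$ of degree $g$. The
tensor algebra $T(M)$ is a Hopf algebra in $\ydg$ in which $M$ is
primitive, and $\toba(M)$ is its quotient by the largest coideal contained
in $\bigoplus_{d\geq2}M^{\ot d}$. We use the following basic facts; see
\cite[\S\S1--2]{AS3}.

\begin{enumerate}
\item[(F1)] The space of primitive elements of $\toba(M)$ is $M$. A
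$\Z$-grading of $M$ in $\ydg$ extends to $\toba(M)$. If $M'\subseteq M$ is
a Yetter--Drinfeld module over a subgroup of $G$, with the inherited
structure, then $\toba(M')\subseteq\toba(M)$. If $c=-\mathrm{flip}$, then
$\toba(M)=\bigwedge M$.

\item[(F2)] A primitive element $u\neq0$ of a Hopf algebra in $\ydg$ with
$c(u\ot u)=u\ot u$ has linearly independent powers, by the binomial
formula.
\end{enumerate}

Now let $H$ be a finite-dimensional pointed Hopf algebra with group of
group-likes $G$, and let $\gr H$ be the graded Hopf algebra of its
coradical filtration $H_0\subseteq H_1\subseteq\cdots$.

\begin{enumerate}
\item[(F3)] We have $\gr H\simeq R\#\k G$, where the \emph{diagram} $R$ is
a connected graded Hopf algebra in $\ydg$. Its space of primitive elements
is $M=R(1)$, the \emph{infinitesimal braiding} of $H$. Hence $M$ generates
a copy of $\toba(M)$ in $R$, and the dual $R^*$ is a graded Hopf algebra in
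$\ydg$ generated by $M^*$ \cite[Lemma 5.5]{AS2}.

\item[(F4)] Put $P_g=\{z\in H:\Delta(z)=z\ot1+g\ot z\}$. By the
Taft--Wilson theorem \cite[Thm.~5.4.1]{M}, the projection $H_1\to H_1/H_0$
maps $P_g$ onto $M_g$ with kernel $\k(1-g)$. Conjugation by $G$ induces the
action on $M$.
\end{enumerate}

\subsection{A criterion for Yetter--Drinfeld modules over $\k G$}
We begin with the inequality stated in the Introduction.

\begin{lemma}\label{lem:key}
Let $V,W\in\ydg$ and $U=(\id-c^2)(V\ot W)$. Then
$\dim\toba(U)\leq\dim\toba(V\oplus W)$.
\end{lemma}

\begin{proof}
Put $B=\toba(V\oplus W)$. For $\xi\in V\ot W$, let $[\xi]$ be the image of
$\xi-c(\xi)$ in $B$. Then
\begin{equation}\label{eq:commutator}
\Delta[\xi]=[\xi]\ot1+1\ot[\xi]+(\id-c^2)(\xi).
\end{equation}
As $B$ has no nonzero primitive elements of degree $2$, we have $[\xi]=0$
if and only if $(\id-c^2)(\xi)=0$. So $(\id-c^2)(\xi)\mapsto[\xi]$ is an
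injective morphism $U\to B$ in $\ydg$. Extend it to an algebra map
$\varphi:T(U)\to B$. Since $\varphi$ doubles degrees, its kernel lies in
$\bigoplus_{d\geq2}U^{\ot d}$. It suffices to show that this kernel is a
coideal, for then $\toba(U)$ is a quotient of the image of $\varphi$.

Write $B=\bigoplus_{j\in\Z}B^j$, giving $V$ weight $1$ and $W$ weight $-1$.
Then $\bigoplus_{j\geq0}B^j\ot B^{-j}$ is a subalgebra of the braided
tensor product $B\ot B$, and it has the ideal
$N=\bigoplus_{j>0}B^j\ot B^{-j}$. The last term of \eqref{eq:commutator}
lies in $V\ot W\subseteq N$. Hence the algebra maps $\Delta\varphi$ and
$(\varphi\ot\varphi)\Delta$ take values in this subalgebra and agree modulo
$N$, because they do so on $U$. If $\varphi(z)=0$, it follows that
\[
(\varphi\ot\varphi)\Delta(z)\in(B^0\ot B^0)\cap N=0 .\qedhere
\]
\end{proof}

Let $\tau_M$ be the \emph{twist} of $M\in\ydg$, that is, the operator acting
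on each $M_g$ as $g$. For $v\in V_g$ and $w\in W_h$ we have
$c^2(g\cdot v\ot h\cdot w)=gh\cdot v\ot gh\cdot w$. In other words,
\begin{equation}\label{eq:twist}
\tau_{V\ot W}=c^2\,(\tau_V\ot\tau_W).
\end{equation}

Part (i) of the next proposition is due to Andruskiewitsch and Zhang
\cite[Lemma 2.2]{AZ}. Part (ii) is close to the relation $(gh)^2=(hg)^2$,
which Heckenberger and Schneider \cite{HS} derive for all finite groups
from the Weyl groupoid.

\begin{prop}\label{prop:criterion}
Assume that every element of $G$ is conjugate to its inverse. Let
$M\in\ydg$ with $\dim\toba(M)<\infty$.
\begin{enumerate}
\item[(i)] $\tau_M=-\id$.
\item[(ii)] If $V,W$ are subobjects of $M$ with $V\cap W=0$, then
$c^4=\tau_{V\ot W}^2=\id$ on $V\ot W$. Thus $(gh)^2$ acts trivially on
$V_g\ot W_h$ for all $g,h\in G$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The action of $g$ on $M_g$ is diagonalizable. Let $0\neq v\in M_g$ with
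$g\cdot v=qv$. By (F2), $q\neq1$. Suppose that $q^2\neq1$, so that
$g\neq g^{-1}$. Choose $f\in G$ with $fgf^{-1}=g^{-1}$ and put
$w=f\cdot v$. Then $w\in M_{g^{-1}}$ and $g\cdot w=q^{-1}w$. The distinct
lines $\k v$ and $\k w$ are Yetter--Drinfeld modules over
$\langle g\rangle$, and $c^2(v\ot w)=q^{-2}\,v\ot w$. By (F1) and Lemma
\ref{lem:key}, $\toba(\k\, v\ot w)$ is finite-dimensional. This contradicts
(F2), because $v\ot w$ has degree $gg^{-1}=1$. Hence $q=-1$.

(ii) By (i) and \eqref{eq:twist}, the twist of $V\ot W$ is $c^2$. By Lemma
\ref{lem:key}, part (i) also applies to $U=(\id-c^2)(V\ot W)$. So
$c^2=-\id$ on $U$, that is, $(\id+c^2)(\id-c^2)=0$ on $V\ot W$.
\end{proof}

We call $M\in\ydg$ \emph{fermionic} if its braiding is $-\mathrm{flip}$,
or equivalently, if every element of $\supp M$ acts on $M$ as $-\id$.

\section{Nichols algebras over $\dm$, $m=4t\geq12$}\label{sec:nichols}

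Write $\dm=\langle x,y\mid x^2=y^m=1,\ xyx=y^{-1}\rangle$. Put $n=m/2$,
which is even, and fix a primitive $m$-th root of unity $\omega$.
Proposition \ref{prop:criterion} applies to $\dm$ and to each of its
dihedral subgroups.

\subsection{Irreducible Yetter--Drinfeld modules}

\subsubsection{The reflections}
These are the elements $xy^j$.

\begin{lemma}\label{lem:reflections}
If $M\in\yddm$ and $\dim\toba(M)<\infty$, then
$\supp M\subseteq\langle y\rangle$.
\end{lemma}

\begin{proof}
Suppose that a reflection $\sigma$ lies in $\supp M$. Then so does
$y^{-1}\sigma y=\sigma y^2$. The cosets $\sigma\langle y^4\rangle$ and
$\sigma y^2\langle y^4\rangle$ are distinct, since $4\mid m$, and they are
stable under conjugation by the dihedral group
$K=\langle\sigma,y^2\rangle$. Hence
\[
V=\bigoplus_{g\in\sigma\langle y^4\rangle}M_g
\qquad\text{and}\qquad
W=\bigoplus_{g\in\sigma y^2\langle y^4\rangle}M_g
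\]
are Yetter--Drinfeld modules over $K$, and $\dim\toba(V\oplus W)<\infty$.
By Proposition \ref{prop:criterion}(ii), $(\sigma\cdot\sigma y^2)^2=y^4$
acts trivially on $M_\sigma\ot M_{\sigma y^2}\neq0$. But $y^4$ carries
$M_\sigma$ to $M_{y^8\sigma}$. Thus $y^8=1$, contrary to $m\geq12$.
\end{proof}

\subsubsection{The rotations}
For $i,k\in\Z/m$, let $M_{i,k}\in\yddm$ be the module with basis $a,b$, of
degrees $y^i,y^{-i}$, and action
\[
x\cdot a=b,\qquad x\cdot b=a,\qquad y\cdot a=\omega^ka,\qquad
y\cdot b=\omega^{-k}b .
\]
Put $J=\{(i,k):1\leq i<n,\ 1\leq k<m,\ \omega^{ik}=-1\}$.

\begin{lemma}\label{lem:rotations}
Let $M\in\yddm$ be irreducible with $\dim\toba(M)<\infty$. Then
$M\simeq M_{i,k}$, where either $(i,k)\in J$, or $i=n$ and $k$ is odd with
$1\leq k<n$. In both cases $\omega^{ik}=-1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:reflections}, some $M_{y^i}$ contains an eigenvector $a$
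of $y$, say with eigenvalue $\omega^k$. Proposition
\ref{prop:criterion}(i) gives $\omega^{ik}=-1$. The vector $b=x\cdot a$ has
degree $y^{-i}$ and eigenvalue $\omega^{-k}$. If it were proportional to
$a$, then $n$ would divide both $i$ and $k$, which is impossible because
$\omega^{n^2}=1$. So $M\simeq M_{i,k}$. Exchanging $a$ and $b$ replaces
$(i,k)$ by $(-i,-k)$, and one of these two pairs is in the stated range
modulo $m$.
\end{proof}

\subsection{Arbitrary Yetter--Drinfeld modules}
For direct sums we need one arithmetical fact. The case of the sign $+$ is
noted in \cite{FG}. What matters for us is that the sign $-$ cannot occur.

\begin{lemma}\label{lem:arith}
Let $i,k,p,q$ be integers with $\omega^{ik}=\omega^{pq}=-1$ and
$\omega^{iq+pk}=\pm1$. Then $\omega^{iq}=\omega^{pk}=-1$.
\end{lemma}

\begin{proof}
The sum of the rational numbers $iq/n$ and $pk/n$ is an integer, and their
product is the odd integer $(ik/n)(pq/n)$. They are thus the roots of a
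monic polynomial over $\Z$. So they are integers, and both are odd.
\end{proof}

We recall the modules of \cite{FG}. Families are finite, and may have
repeated members.

\begin{definition}\label{def:families}
Let $\II$ be the set of nonempty families $I$ in $J$ such that
$\omega^{iq+pk}=1$ for all $(i,k),(p,q)\in I$. Let $\Lc$ be the set of
families $L$ of odd integers $\ell$ with $1\leq\ell<n$. Let $\K$ be the set
of pairs $(I,L)\in\II\times\Lc$ such that $L\neq\emptyset$, and $k$ is odd
and $\omega^{i\ell}=-1$ for all $(i,k)\in I$ and $\ell\in L$. Put
\[
M_I=\bigoplus_{(i,k)\in I}M_{i,k},\qquad
M_L=\bigoplus_{\ell\in L}M_{n,\ell},\qquad
M_{I,L}=M_I\oplus M_L .
\]
\end{definition}

The family $L=\emptyset$ accounts for $M=0$ in Theorem \ref{thm:A} and for
$\k\dm$ in Theorem \ref{thm:B}.

\subsection{Proof of Theorem \ref{thm:A}}\label{subsec:proofA}
Consider a sum $M=\bigoplus_rM_{i_r,k_r}$ of modules from the list in Lemma
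\ref{lem:rotations}. It is fermionic if and only if
\begin{equation}\label{eq:fermionic}
\omega^{i_rk_s}=-1\qquad\text{for all }r,s .
\end{equation}
The sums satisfying \eqref{eq:fermionic} are precisely the modules named in
the theorem, as is also observed in \cite{GV}. Indeed, for two summands
indexed by $J$, condition \eqref{eq:fermionic} is the one defining $\II$,
by Lemma \ref{lem:arith}. For two summands $M_{n,\ell}$, $M_{n,\ell'}$ it
always holds. For one summand of each kind it is the condition defining
$\K$. In particular, the modules in the theorem are fermionic, and their
Nichols algebras are exterior algebras.

Conversely, assume that $\dim\toba(M)<\infty$. By semisimplicity, (F1) and
Lemma \ref{lem:rotations}, $M$ is a sum as above, and
\eqref{eq:fermionic} holds for $r=s$. For $r\neq s$, Proposition
\ref{prop:criterion}(ii) gives $\omega^{2(i_r+i_s)(k_r+k_s)}=1$. Hence
$\omega^{i_rk_s+i_sk_r}=\pm1$, and \eqref{eq:fermionic} follows from Lemma
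\ref{lem:arith}. \qed

\section{Liftings of the Nichols algebras over $\dm$}\label{sec:liftings}

The only property of the modules in Theorem \ref{thm:A} that we need is
that they are fermionic. So let $G$ be any finite group, and let $M\in\ydg$
be finite-dimensional and fermionic. For $g,h\in\supp M$,
\begin{equation}\label{eq:gh}
gh=hg,\qquad gh\text{ acts trivially on }M,\qquad M_{gh}=0 .
\end{equation}
The first assertion holds because $g$ acts by a scalar and so preserves
$M_h$. The second is clear, and it implies the third.

We start with step $(c)$, using the duality argument of \cite{AS2,FG}.

\begin{theorem}\label{thm:generation}
Let $H$ be a finite-dimensional pointed Hopf algebra over $G$ with
infinitesimal braiding $M$. Then $\gr H\simeq\toba(M)\#\k G$.
\end{theorem}

\begin{proof}
Let $R$ be the diagram of $H$. By (F3), $R^*$ is generated by $M^*$, whose
braiding is again $-\mathrm{flip}$. Hence, for $v,w\in M^*$, the element
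$u=vw+wv$ of $R^*$ is primitive and satisfies $c(u\ot u)=u\ot u$. By (F2),
$u=0$. Thus $\dim R=\dim R^*\leq2^{\dim M}$, while $R$ contains
$\toba(M)=\bigwedge M$.
\end{proof}

\subsection{Quadratic relations}

\begin{prop}\label{prop:relations}
Let $H$ be as in Theorem \ref{thm:generation}. One can identify $M$ with a
subspace of $H$ in such a way that $M$ and $G$ generate $H$,
$M_g\subseteq P_g$ for all $g$, and
\begin{equation}\label{eq:relations}
fvf^{-1}=f\cdot v,\qquad vw+wv=\beta(v,w)(1-gh)
\end{equation}
for $f\in G$, $v\in M_g$ and $w\in M_h$, where $\beta$ is a $G$-invariant
symmetric bilinear form on $M$.
\end{prop}

\begin{proof}
Under conjugation, the external direct sum $\bigoplus_gP_g$ is an object of
$\ydg$, and it maps onto $M$ by (F4). A section in $\ydg$ embeds $M$ in $H$
so that $M_g\subseteq P_g$ and the first relation holds. By Theorem
\ref{thm:generation}, $M$ and $G$ generate $\gr H$, hence also $H$.

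Let $g,h\in\supp M$, $v\in M_g$, $w\in M_h$ and $z=vw+wv$. Since $gh=hg$,
\begin{equation}\label{eq:skew}
\Delta(z)=z\ot1+gh\ot z+(vh+hv)\ot w+(gw+wg)\ot v .
\end{equation}
The last two terms vanish because $M$ is fermionic. So $z\in P_{gh}$, and
$P_{gh}=\k(1-gh)$ by \eqref{eq:gh} and (F4). Write $z=\beta(v,w)(1-gh)$,
with $\beta(v,w)=0$ if $gh=1$. This determines $\beta(v,w)$ uniquely, so
$\beta$ extends to a symmetric and invariant bilinear form on $M$.
\end{proof}

\subsection{Quadratic algebras}
Let $\beta$ be any $G$-invariant symmetric bilinear form on $M$. We write
$\Hc(M,\beta)$ for the algebra generated by $\k G$ and $M$ subject to
\eqref{eq:relations}. It is a quotient of the Hopf algebra $T(M)\#\k G$,
in which $\Delta(v)=v\ot1+g\ot v$ for $v\in M_g$. The computation
\eqref{eq:skew} is valid there and shows that the elements
$vw+wv-\beta(v,w)(1-gh)$ are skew-primitive. Hence $\Hc(M,\beta)$ is a Hopf
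algebra. Note that $\Hc(M,0)=\toba(M)\#\k G$.

For $G=\dm$ we now write this presentation in coordinates. Let
$M=\bigoplus_rM_{i_r,k_r}$ be as in Theorem \ref{thm:A}, and let $a_r,b_r$
be the basis of the $r$-th summand. Invariance under $y$ and $x$ shows that
the invariant symmetric forms are those given by
\begin{align*}
\beta(a_r,a_s)=\beta(b_r,b_s)&=\delta_{k_r,m-k_s}\lambda_{rs},\\
\beta(a_r,b_s)=\beta(b_r,a_s)&=\delta_{k_r,k_s}\gamma_{rs},
\end{align*}
where $\lambda$ and $\gamma$ are symmetric matrices. So $\Hc(M,\beta)$ is
generated by $\k\dm$ and the $a_r,b_r$, with the relations
\begin{align}
xa_r=b_rx,\qquad ya_r&=\omega^{k_r}a_ry,\notag\\
a_ra_s+a_sa_r&=\delta_{k_r,m-k_s}\lambda_{rs}(1-y^{i_r+i_s}),\label{eq:aa}\\
a_rb_s+b_sa_r&=\delta_{k_r,k_s}\gamma_{rs}(1-y^{i_r-i_s}).\label{eq:ab}
\end{align}
The remaining relations follow from these on conjugating by $x$. The
right-hand sides of \eqref{eq:aa} and \eqref{eq:ab} vanish when
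$i_r=i_s=n$.

\begin{definition}\label{def:AB}
For $M=M_I$, this Hopf algebra is denoted by $A_I(\lambda,\gamma)$. For
$M=M_{I,L}$, it is denoted by $B_{I,L}(\lambda,\gamma,\theta,\mu)$, where
now $\lambda,\gamma$ stand for the $I\times I$ blocks of the two matrices
and $\theta,\mu$ for their $I\times L$ blocks.
\end{definition}

These are the algebras so named in \cite{FG}. There, $x,y$ are written
$g,h$, and $a_r,b_r$ are written $x_{p,q},y_{p,q}$ or $z_\ell,w_\ell$. The
relation $a_r^2=0$, which is listed there separately for $B_{I,L}$, is the
case $r=s$ of \eqref{eq:aa}, because $k_r$ is then odd and $n$ is even.

\subsection{A representation}
We return to an arbitrary $G$ and show that every form $\beta$ gives a
lifting.

\begin{prop}\label{prop:existence}
The Hopf algebra $\Hc=\Hc(M,\beta)$ is pointed with group of group-likes
$G$, and $\gr\Hc\simeq\toba(M)\#\k G$. In particular,
$\dim\Hc=2^{\dim M}|G|$.
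\end{prop}

\begin{proof}
Fix a homogeneous basis $v_1,v_2,\dots$ of $M$. By \eqref{eq:relations},
$\Hc$ is spanned by the monomials
\begin{equation}\label{eq:basis}
v_{j_1}\cdots v_{j_d}f,\qquad d\geq 0,\quad j_1<\dots<j_d,\quad f\in G .
\end{equation}
To see that they are independent, we make $E=\bigwedge M\ot\k G$ an
$\Hc$-module. Let $G$ act diagonally, by left multiplication on the second
factor. For $v\in M_g$, let $\iota_{v,h}$ be the odd derivation of
$\bigwedge M$ that equals $\beta(v,-)$ on $M_h$ and vanishes on the other
components of $M$. Define operators on $E$ by
\[
e_v=(v\wedge-)\ot\id,\qquad
\partial_v=\sum_{h\in\supp M}\iota_{v,h}\ot(1-gh),
\]
where $1-gh$ acts by left multiplication. For $f\in G$ we have
$fe_vf^{-1}=e_{f\cdot v}$ and, as $\beta$ is invariant,
$f\partial_vf^{-1}=\partial_{f\cdot v}$. The $e_v$ anticommute. So do the
$\partial_v$, because the $\iota_{v,h}$ anticommute and the elements of
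$\supp M$ commute. Finally, for $w\in M_h$,
\[
\partial_ve_w+e_w\partial_v=\beta(v,w)\,\id\ot(1-gh).
\]
By \eqref{eq:gh}, the right-hand side is the action of $\beta(v,w)(1-gh)$
on $E$. Therefore $v\mapsto e_v+\frac12\partial_v$ respects
\eqref{eq:relations}. The monomial \eqref{eq:basis} sends $1\ot1$ to
$v_{j_1}\wedge\dots\wedge v_{j_d}\ot f$ plus terms of lower exterior
degree. So these monomials form a basis of $\Hc$.

The filtration of $\Hc$ by degree in $M$ is a coalgebra filtration starting
with $\k G$. Hence $\k G$ is the coradical \cite[Lemma 5.3.4]{M}. Since
$M\cap\k G=0$, (F4) embeds $M$ in the infinitesimal braiding of $\Hc$. The
diagram of $\Hc$ therefore contains $\toba(M)$, and the two are equal
because they have the same dimension.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Let $H$ be a finite-dimensional pointed Hopf algebra over $\dm$, with
infinitesimal braiding $M$. By (F3), $\dim\toba(M)<\infty$. By Subsection
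\ref{subsec:proofA}, $M$ is fermionic and is one of $M_I$, $M_L$,
$M_{I,L}$. Proposition \ref{prop:relations} gives a surjective Hopf algebra
map $\Hc(M,\beta)\to H$. It is an isomorphism, since the dimensions agree
by Theorem \ref{thm:generation} and Proposition \ref{prop:existence}.

It remains to read off the list. If $M=M_L$, the right-hand sides of
\eqref{eq:aa} and \eqref{eq:ab} vanish, and we obtain $(b)$. If $M=M_I$
with $I=\{(i,k)\}$, the right-hand side of \eqref{eq:ab} vanishes, so we
may take $\gamma=0$. If moreover $k\neq n$, that of \eqref{eq:aa} vanishes
too, and we obtain $(a)$. All other cases are $(c)$ or $(d)$ by Definition
\ref{def:AB}.

Conversely, every algebra in the list is of the form $\Hc(M,\beta)$, so it
is a lifting of $\toba(M)$ by Proposition \ref{prop:existence}. \qed

\end{document}
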